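# A short proof that the complementary Bell numbers vanish at most twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)=\sum_k(-1)^kS(n,k)$, where $S(n,k)$ is the Stirling number of the second kind. It is known that $f(n)=0$ for at most one $n>2$. We give a short, self-contained proof that can be checked by hand. It applies the binomial theorem in a slight enlargement of $\mathbb Z[x]$, and the only values of $f$ it uses are $f(0),\dots,f(11)$.

## 1. Introduction

The complementary Bell numbers $f(n)=\sum_{k=0}^n(-1)^kS(n,k)$ begin [9]

$$
f(0),\dots,f(11)\;=\;1,\ -1,\ 0,\ 1,\ 1,\ -2,\ -9,\ -9,\ 50,\ 267,\ 413,\ -2180. \tag{1}
$$

Wilf's conjecture says that $n=2$ is the only zero. The conjecture is open, and the following theorem is the best known bound on the number of zeros.

**Theorem 1** (Alexander [1]; An [3]; Amdeberhan, De Angelis and Moll [2]). *There is at most one $n>2$ such that $f(n)=0$.*

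### Previous work

De Wannemacker, Laffey and Osburn [6] showed, using a computer, that every zero is congruent to $2$ or $2944838$ modulo $3\cdot2^{20}$.

An [3] proves Theorem 1 from Flajolet's representation of $f(n)$ by weighted Motzkin paths. He derives congruences from the transfer matrices and then lifts the possible residue classes of a zero by induction on the power of $2$. The base case, modulo $128$, is quoted from the computation in [6].

The proof in [2] studies powers of an infinite matrix. De Angelis and Marcello [5] shortened and corrected it. Their version uses valuation bounds for block matrices and a machine computation of the 48th power of a $44\times44$ matrix modulo $128$. They also credit a proof to Alexander's manuscript [1], which I have not been able to consult.

Recently Campbell [4] combined An's congruences with Strassmann's theorem to show that $f$ takes each value finitely often. That paper does not derive the bound of Theorem 1.

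### What is new

The contribution of this note is a simpler proof of Theorem 1. It uses no lattice paths, matrices, lifting of residue classes, $2$-adic limits or machine computation, and it assumes no result from the papers above.

Write $\nu$ for the exponent of $2$ in a rational number, with $\nu(0)=\infty$. We prove the following two statements directly.

**Theorem 2.**

**(A)** *For all $n\ge0$, we have $f(n+12)\equiv5f(n)\pmod 8$.*

**(B)** *For all distinct positive integers $s$ and $t$,*

$$
\nu\!\left(\frac{f(12s+2)}{s}-\frac{f(12t+2)}{t}\right)=4+\nu(s-t).
$$

**Theorem 2 implies Theorem 1.** The only multiple of $8$ in (1) is $f(2)$. So by (A), every zero $n>2$ has the form $12t+2$ with $t\ge1$. By (B), the numbers $f(12t+2)/t$ are pairwise distinct, so at most one of them is $0$. ∎

The new device is to adjoin the single polynomial $\frac12\bigl(x(x-1)(x-2)(x-3)-1\bigr)$ to $\mathbb Z[x]$. On the resulting ring the linear functional $x^n\mapsto f(n)$ is still integer-valued, and $x^{12}\equiv1$ modulo $4$.

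The other ingredients are classical. The functional is the signed version of the one Rota [10] used for the Bell numbers; see [7, 8] for related symbolic treatments of Bell number congruences. The last step is a finite form of the Skolem–Strassmann argument. The expansion along classes modulo $12$ used there also appears in [4], where its divisibility properties are deduced from An's lemma.

## 2. Proof of Theorem 2

Let $(x)_k=x(x-1)\cdots(x-k+1)$, with $(x)_0=1$. Define a linear map $L:\mathbb Q[x]\to\mathbb Q$ by $L((x)_k)=(-1)^k$. Since $x^n=\sum_kS(n,k)(x)_k$, we have

$$
L(x^n)=f(n).
$$

For every polynomial $g$ and every $m\ge0$,

$$
L\bigl((x)_m\,g(x)\bigr)=(-1)^mL\bigl(g(x+m)\bigr). \tag{2}
$$

Indeed, the polynomials $g=(x-m)_k$ form a basis, and for these both sides equal $(-1)^{m+k}$. The case $m=1$ gives $f(n+1)=-\sum_j\binom njf(j)$, from which one can check (1).

Put

$$
u=(x)_2-1=x^2-x-1,\qquad v=\frac{(x)_4-1}{2}=\frac{x^4-6x^3+11x^2-6x-1}{2}.
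$$

We work in the ring $R=\mathbb Z[x,v]\subset\mathbb Q[x]$, with the ideals

$$
M=2R+vR,\qquad N=M+uR.
$$

**Lemma 3.** *We have $L(R)\subseteq\mathbb Z$, $\;L(N)\subseteq2\mathbb Z$ and $L(M^2)\subseteq4\mathbb Z$.*

*Proof.* Let $Dg=\frac14\bigl(g(x+4)-g(x)\bigr)$. The cases $m=2$ and $m=4$ of (2) give

$$
L(ug)=L\bigl(g(x+2)-g(x)\bigr),\qquad L(vg)=2L(Dg). \tag{3}
$$

The operator $D$ maps $\mathbb Z[x]$ into itself. Also

$$
Dv=2x^3+3x^2+7x+3\in u+2\mathbb Z[x].
$$

Let $R_k=\sum_{j=0}^kv^j\,\mathbb Z[x]$, so that $R=\bigcup_kR_k$. For $p\in\mathbb Z[x]$, the shift $x\mapsto x+4$ sends $pv^j$ to $(p+4Dp)(v+4Dv)^j$. Expanding this product shows that $D(R_k)\subseteq R_k$.

Now $L(R_0)\subseteq\mathbb Z$ and $R_{k+1}=R_0+vR_k$, while (3) gives $L(vR_k)\subseteq2L(R_k)$. By induction on $k$, we get $L(R)\subseteq\mathbb Z$ and $L(vR)\subseteq2\mathbb Z$.

For $p\in\mathbb Z[x]$ we have $p(x+2)-p(x)\in2\mathbb Z[x]$, so $L(up)$ is even by (3). Since $R=\mathbb Z[x]+vR$, we have $N=2R+vR+u\mathbb Z[x]$. Hence $L(N)\subseteq2\mathbb Z$.

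Finally, for $g\in R$,

$$
D(vg)=(Dv)(g+4Dg)+v\,Dg\in N,
$$

so $L(v^2g)=2L(D(vg))\in4\mathbb Z$. Since $M^2=4R+2vR+v^2R$, it follows that $L(M^2)\subseteq4\mathbb Z$. ∎

**Lemma 4.** *We have $x^{12}=1+4z$, where $z\in R$ and $z\equiv x^3\pmod M$.*

*Proof.* Long division of $x^6$ by $2v$ gives $x^6=1+2w$, where

$$
w=(x^2+6x+25)\,v+45x^3-119x^2+78x+12.
$$

Thus $w\in R$ and $w\equiv x^3+x^2\pmod M$. Squaring gives $x^{12}=1+4z$, where

$$
z=w+w^2\equiv x^3+x^2(x^4+x^2+1)\pmod M.
$$

To finish, note that $x^4+x^2+1\equiv2v\equiv0\pmod M$. ∎

**Proof of (A).** Since $x^3-1=(x+1)u+2x\in N$, Lemma 4 gives $z-1\in N$. By Lemma 3,

$$
f(n+12)-5f(n)=4L\bigl(x^n(z-1)\bigr)\in8\mathbb Z. \qquad ∎
$$

**Proof of (B).** Let $c_k=L(x^2z^k)$. These numbers are integers by Lemma 3, and $c_0=f(2)=0$. Both $z-x^3$ and $z+x^3$ lie in $M$, so $z^2-x^6\in M^2$. By Lemma 3 again,

$$
c_2\equiv L(x^8)=f(8)=50\equiv2\pmod4. \tag{4}
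$$

The binomial theorem gives

$$
f(12t+2)=L\bigl(x^2(1+4z)^t\bigr)=\sum_{k\ge1}\binom tk4^kc_k .
$$

So for $t\ge1$,

$$
G(t):=\frac{f(12t+2)}t=\sum_{k\ge1}\frac{4^kc_k}{k!}\,(t-1)_{k-1}.
$$

These sums are finite, because the terms with $k>t$ vanish. For distinct positive integers $s$ and $t$ we obtain

$$
\frac{G(s)-G(t)}{s-t}=8c_2+\sum_{k\ge3}\frac{4^k}{k!}\,c_k\,\frac{(s-1)_{k-1}-(t-1)_{k-1}}{s-t}. \tag{5}
$$

The last fraction is an integer, since $(x-1)_{k-1}\in\mathbb Z[x]$. Moreover $\nu(4^k/k!)\ge5$ for all $k\ge3$. For $k=3$ this holds because $4^3/3!=32/3$, and for $k\ge4$ it follows from $\nu(k!)=\sum_{i\ge1}\lfloor k/2^i\rfloor\le k-1$.

So every term of the sum in (5) has valuation at least $5$, whereas $\nu(8c_2)=4$ by (4). Hence the right side of (5) has valuation exactly $4$, which is (B). ∎

This completes the proof of Theorems 2 and 1.

## 3. The exact valuations

The papers [2, 3, 5] also describe the power of $2$ dividing $f(n)$. This description follows quickly from Theorem 2 and one more value, $f(14)=110176=2^5\cdot3443$. It is not needed for Theorem 1. Here $\mathbb Z_2$ denotes the $2$-adic integers.

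**Corollary 5.** *The valuation $\nu(f(n))$ is $0$ if $n\not\equiv2\pmod3$, is $1$ if $n\equiv5,8\pmod{12}$, and is $2$ if $n\equiv11\pmod{12}$. There is a $\tau\in\mathbb Z_2$ with $\tau\equiv3\pmod4$ such that*

$$
\nu\bigl(f(12t+2)\bigr)=4+\nu(t)+\nu(t-\tau)\qquad\text{for all }t\ge0.
$$

*Proof.* The first sentence follows from (A) and (1).

Put $H=G/16$. Then $\nu(H(1))=1$, and (B) says that $\nu(H(s)-H(t))=\nu(s-t)$. So $H$ takes values in $\mathbb Z_2$. Since the positive integers are dense in $\mathbb Z_2$, it extends to an isometry $\mathbb Z_2\to\mathbb Z_2$.

This isometry induces an injection, and hence a bijection, of each $\mathbb Z/2^j\mathbb Z$. It therefore has a unique zero $\tau$, and $\nu(H(t))=\nu(t-\tau)$. This proves the formula for $t\ge1$, and for $t=0$ both sides are infinite. Taking $t=1$ gives $\nu(1-\tau)=1$, so $\tau\equiv3\pmod4$. ∎

In particular $\nu(f(24m+2))=5+\nu(m)$, as in [5]. Also, for each $k\ge5$, the solutions of $f(n)\equiv0\pmod{2^{k+2}}$ form exactly two residue classes modulo $3\cdot2^k$. These are the two classes tracked by An's induction [3]. Wilf's conjecture is equivalent to the statement that $\tau$ is not a positive integer, which this note does not decide.
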